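\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\l{\lambda}
\def\s{\sigma}
\def\del{\partial}
\def\cO{{\cal O}}
\def\cJ{{\cal J}}
\def\cS{{\cal S}}
\def\ba{{\bar a}}
\def\bb{{\bar b}}
\def\bc{{\bar c}}
\def\bd{{\bar d}}
\def\ad{{\rm ad}}
\def\av{{\rm av}}
\def\res{{\rm res}}
\def\Res{{\rm Res}}

\begin{document}

\begin{center}
{\large\bf Anomalous dimensions of all local operators\\ in $\l$-deformed models and Gaudin spin chains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

\noindent
We compute the anomalous dimension matrix of all local operators of the $\l$-deformed $\s$-models on group spaces, exactly in the couplings and to order $1/k$. The operators may contain any number of currents of either chirality, any number of derivatives and an affine primary field. The coupling matrix, the number of current algebras and the ratios of their levels are arbitrary. For the isotropic deformation, the mixing problem of the current composites is solved in terms of three quadratic Casimirs. For the integrable self- and mutually interacting models the matrix is a Hamiltonian of a rational Gaudin spin chain, and for the fully anisotropic $SU(2)$ model it is a Hamiltonian of an elliptic one. The sites of the chain are the poles and the zeros of the twist function.

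\tableofcontents

\section{Introduction}

The short-distance behavior of a quantum field theory is organized by the anomalous dimension matrix of its local operators, also called the dilatation operator. Individual eigenvalues are often accessible. The whole matrix rarely is, because the number of operators that can mix grows quickly with their dimension.

In this work we determine the whole matrix for the $\l$-deformations \cite{Sfetsos,GS17,GS18a,GS18b}. These are WZW models at large level $k$, perturbed by current bilinears with a finite coupling matrix $\l$. Several of their quantities are known exactly in $\l$ at order $1/k$. The $\beta$-functions were found for general $\l$ in \cite{SS14,SSS18a}. For isotropic couplings, the anomalous dimensions of the currents, of the perturbing operator and of the affine primaries were obtained in \cite{GSS15,GSS16a,GSS16b}, and were partly rederived from free fields in \cite{GS19}. For general $\l$, the current bilinears were treated in \cite{SSS18b} and the single currents in \cite{Sagkrioti}. For the isotropic perturbing operator the order $1/k^2$ is known as well \cite{GSSS}.

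The work closest to ours is that of Georgiou, Panopoulos, Sagkrioti and Sfetsos \cite{GPSS}. They developed a method for operators made of $m$ chiral and $n$ anti-chiral currents and applied it in cases without mixing. The chiral Casimir operators $\cO^{(m,0)}$ and the products $\cO^{(m,0)}\cO^{(0,n)}$ turned out to have zero anomalous dimension, while $\cO^{(2,1)}=d_{abc}J_+^aJ_+^bJ_-^c$ has the same one as $J_+^aJ_-^a$. They left open the mixing problem for general composites, operators containing primaries, anisotropic couplings and the models with several current algebras. They also asked for a spin chain description, which they expected to be integrable when the $\s$-model is.

We solve these problems at the order considered in \cite{GPSS}. Our first result, eq.~\eqref{main}, is the dilatation operator on all local operators for an arbitrary matrix $\l$. For isotropic couplings it gives the dimension of every current composite in closed form, eq.~\eqref{casimir}. Our second result, eq.~\eqref{gaudin}, identifies the dilatation operator of the integrable models of \cite{Sfetsos,GS17,GS18a,GS18b,SSsu2} with a Gaudin Hamiltonian. As in the works above, all statements refer to the perturbative expansion in $1/k$ with the operator held fixed.

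Casimir formulas for operators with many gradients have appeared in other settings. They are known at one loop in $\s$-models on symmetric spaces \cite{Wegner,CMS13} and at first order in the coupling in perturbed WZW models \cite{Ryu}. All-order formulas were given for a special class of fields in conformal supergroup models \cite{CMS12,CST}. Our derivation uses the known Hamiltonian description of $\l$-deformations as ${\cal E}$-models \cite{KS,Klimcik} and, in the integrable cases, their description by a twist function \cite{Vicedo,DLMV,BL,LV}.

The paper is organized as follows. In section 2 we set up the models and treat the single current. In section 3 we derive the dilatation operator, and in section 4 we work out two examples. Section 5 is devoted to the spin chain. Section 6 contains independent checks and section 7 our conclusions. Two computations are placed in appendices.

\section{The current algebra and the single current}

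In this section we recall the canonical structure of the models. We then extract the anomalous dimension of the single current, which is the only loop quantity needed later.

\subsection{The Hamiltonian}

Let the chiral and anti-chiral currents belong to compact semisimple algebras $\mathfrak g_L$ and $\mathfrak g_R$. Every simple factor has its own level $k_i$, and all levels are of order $k$. The currents have unit two-point functions, so the structure constants of a factor appear as $f_{abc}/\sqrt{k_i}$. We denote these rescaled constants by $f^L$ and $f^R$. As in \cite{GPSS}, $f_{acd}f_{bcd}=c_G\delta_{ab}$, with $c_G=2N$ for $SU(N)$. The perturbation is $\l_{a\ba}J_+^aJ_-^\ba$, where $\l$ is any real matrix such that
\be
\tilde g=1-\l\l^T>0\ ,\qquad g=1-\l^T\l>0\ .
\ee

The all-loop action is obtained by a gauging procedure with gauge fields $A_\pm$. In its canonical treatment there are dressed currents $j_\pm$ which obey the two commuting, undeformed current algebras \cite{Bowcock,Sfetsos,HMS,GS18b}. After a constant rescaling of $A_\pm$, the constraints and the stress tensor read
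\be
\begin{aligned}
&j_+=\l^{-T}A_+-A_-\ ,&& T_{++}=\tfrac12A_+(\l^{-1}\l^{-T}-1)A_+\ ,\\
&j_-=\l^{-1}A_--A_+\ ,&& T_{--}=\tfrac12A_-(\l^{-T}\l^{-1}-1)A_-\ .
\end{aligned}
\ee
Hence the Hamiltonian on the unit circle is
\be
\label{ham}
H=\frac12\int_0^{2\pi}\frac{d\s}{2\pi}\,(u_au_a+v_\ba v_\ba)\ ,\qquad
u=\tilde g^{-1/2}(j_++\l j_-)\ ,\quad v=g^{-1/2}(j_-+\l^Tj_+)\ .
\ee
Since $u=\tilde g^{1/2}\l^{-T}A_+$ and $v=g^{1/2}\l^{-1}A_-$, these are the $\l$-dressed currents of \cite{GPSS}, normalized to unity. No inverse of $\l$ appears in \eqref{ham}. Currents that do not couple can be dropped, so $\l$ may be rectangular.

Following \cite{Klimcik}, we combine the two algebras into $\mathfrak d=\mathfrak g_L\oplus\mathfrak g_R$. Its bracket is given by $f^L$ and $f^R$, and its invariant form is $\langle(x,y),(x',y')\rangle=x\cdot x'-y\cdot y'$. The coupling defines an orthogonal splitting
\be
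\label{split}
\mathfrak d=V_+\oplus V_-\ ,\qquad V_+=\{(x,\l^Tx)\}\ ,\quad V_-=\{(\l y,y)\}\ ,
\ee
into a positive and a negative definite subspace. Conversely, any such splitting determines a matrix $\l$. We write $p_\pm$ for the projections of $p\in\mathfrak d$. Taking for $x$ and $y$ the columns of $\tilde g^{-1/2}$ and $g^{-1/2}$, we get a basis $e_A=(e_a,e_\ba)$ with $\langle e_A,e_B\rangle=\eta_{AB}={\rm diag}(1,-1)$. All dependence on $\l$ and on the levels then sits in the totally antisymmetric tensor
\be
F_{ABC}=\langle[e_A,e_B],e_C\rangle=\cO(k^{-1/2})\ .
\ee
For instance,
\be
F_{ab\bc}=\tilde g^{-1/2}_{aa'}\,\tilde g^{-1/2}_{bb'}\,g^{-1/2}_{\bc\bc'}
\big(f^L_{a'b'd}\,\l_{d\bc'}-\l_{a'\bd}\,\l_{b'\bar e}\,f^R_{\bd\bar e\bc'}\big)\ .
\ee
Repeated lower indices, barred or not, are always summed with a plus sign.

The fields $(u_a,v_\ba)$ are the components $\cJ_A=\langle e_A,\cJ\rangle$ of a single current $\cJ=u+v$, where $u=u_ae_a$ and $v=-v_\ba e_\ba$. Its modes, defined by $\cJ=\sum_n\cJ_ne^{-in\s}$, obey
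\be
\label{KM}
[\cJ_{A,m},\cJ_{B,n}]=m\,\eta_{AB}\,\delta_{m+n,0}+iF_{ABC}\,\eta^{CD}\cJ_{D,m+n}\ .
\ee
From \eqref{ham} and \eqref{KM} we get $\del_\tau\cJ=\del_\s(u-v)+[u-v,u+v]$. With $\s^\pm=\tau\pm\s$ this becomes
\be
\label{eom}
\del_-u=[u,v]_+\ ,\qquad \del_+v=[u,v]_-\ .
\ee

\subsection{The current anomalous dimension}

The anomalous dimension of a weakly broken current follows from the norm of its divergence, see for instance \cite{Anselmi}. On the Euclidean plane, with $z=e^{i\s^+}$ and $\bar z=e^{i\s^-}$, the first equation in \eqref{eom} reads $\bar\del u_a=iF_{ab\bc}u_bv_\bc$. Apply $\bar\del_1\bar\del_2$ to
\be
\label{uu}
\langle u_a(x_1)u_b(x_2)\rangle=\frac1{x_{12}^2}\Big(\delta_{ab}+\gamma_{ab}\ln\frac{\epsilon^2}{|x_{12}|^2}+\cdots\Big)\ .
\ee
The right side gives $-\gamma_{ab}/|x_{12}|^4$. The left side already carries two factors of $F$, so it can be evaluated with free contractions. Together with the same argument for $v$, this gives
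\be
\label{single}
\gamma_{ab}=F_{ac\bd}F_{bc\bd}\ ,\qquad \bar\gamma_{\ba\bb}=F_{\ba\bc d}F_{\bb\bc d}\ .
\ee
This is the result of \cite{Sagkrioti}, written in an orthonormal basis.

\section{Anomalous dimensions of general local operators}

At $k=\infty$ the non-zero modes of the currents are free oscillators. We have $u=X'(\s^+)$ and $v=Y'(\s^-)$, with
\be
X=\sum_{n\ne0}\frac in\,\alpha^a_n\,e^{-in\s^+}e_a\ ,\qquad
Y=\sum_{n\ne0}\frac in\,\bar\alpha^\ba_n\,e^{-in\s^-}e_\ba\ .
\ee
Here $[\alpha^a_m,\alpha^b_n]=m\delta_{ab}\delta_{m+n,0}$, and likewise for $\bar\alpha$. Mixed derivatives are eliminated by \eqref{eom}. Up to normalization, a basis of local operators and the corresponding states is therefore
\be
\label{ops}
\Phi\,\prod_i\del^{m_i-1}u_{a_i}\prod_j\bar\del^{n_j-1}v_{\ba_j}
\quad\longleftrightarrow\quad
\prod_i\alpha^{a_i}_{-m_i}\prod_j\bar\alpha^{\ba_j}_{-n_j}|\Phi\rangle\ ,
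\ee
where $\Phi$ is the identity or a component of an affine primary. The classical weights are $N=\sum m_i$ and $\bar N=\sum n_j$. We denote by $t_A$ the matrix by which $\cJ_{A,0}$ acts on $\Phi$. It is of order $k^{-1/2}$.

We use the definition of \cite{GPSS}. For orthonormal quasi-primary operators of weights $(N,\bar N)$,
\be
\label{defD}
\langle\cO_I^\dagger(x)\,\cO_J(0)\rangle=\frac1{x^{2N}\bar x^{2\bar N}}
\Big(\delta_{IJ}+D_{IJ}\ln\frac{\epsilon^2}{|x|^2}+\cdots\Big)\ ,
\ee
and total derivatives inherit the same matrix. The dimension that $\Phi$ has in the CFT is of order $1/k$, and we include it in $D$.

\subsection{From two-point functions to energy levels}

We first show that, to order $1/k$, $D$ is the matrix of energy shifts of \eqref{ham} in the degenerate level $(N,\bar N)$, measured from the vacuum. Near a fixed point this relation is familiar \cite{Cardy}. Here we have to account for the running of a finite coupling.

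Map the neighborhood of an insertion to the cylinder, $|z|=e^{\tau_E}$. The coupling becomes a function of $\tau_E$ whose derivative $\dot\l$ is proportional to the $\beta$-function, and is thus of order $1/k$. The gaps between the levels are of order one, so the evolution is adiabatic. Within a level it is generated by $N+\bar N+\Gamma$, where
\be
\Gamma_{IJ}=\delta E_{IJ}+\dot\l\cdot\langle I|\del_\l J\rangle\ .
\ee
The first term is the Hermitian matrix of energy shifts. The second is anti-Hermitian, because the states are orthonormal for all $\l$.

Evolving both operators in \eqref{defD} from the scale $\epsilon$ to the scale $|x|$ produces the factor $1-(\Gamma+\Gamma^\dagger)\ln(|x|/\epsilon)$. The anti-Hermitian part cancels and $D=\delta E$. A counterterm linear in the gradient of the Weyl factor would not change this. It would add the Euclidean time component of a vector, which is again anti-Hermitian.

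\subsection{The form of the effective Hamiltonian}

To do perturbation theory we express the currents through the oscillators and the matrices $t_A$, which commute with the oscillators. Let $Z=X-Y$, so that $\del_\s Z=X'+Y'$. In appendix A we show that \eqref{KM} is realized by
\be
\label{darboux}
\cJ_n=\big(\del_\s Z+\tfrac13[Z,\del_\s Z]\big)_n+\cO(1/k)\quad(n\ne0)\ ,\qquad
\cJ_0=t+\tfrac12[Z,\del_\s Z]_0\ .
\ee
We will need the existence of the higher terms, but not their form. Substituting in \eqref{ham},
\be
H=N+\bar N-\frac23\int\frac{d\s}{2\pi}\,\langle X-Y,[X',Y']\rangle+\cO(1/k)\ .
\ee
In each cubic term one of the two chiralities occurs exactly once. Since the momentum $N-\bar N$ is conserved, such a term changes $N+\bar N$ by a non-zero amount. It can therefore be removed by a canonical transformation that commutes with translations. The terms of order $1/k$ that change $N+\bar N$ are removed in the same way. What remains is
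\be
H=N+\bar N+D+{\rm const}+\cO(k^{-3/2})\ ,\qquad [D,N]=[D,\bar N]=0\ .
\ee

The possible terms in $D$ follow from power counting. A classical term with $p$ oscillators and $q$ factors of $t$ contains $p+q-2$ factors of $F$. Its order is $k^{1-w/2}$, where $w=p+2q$. Since $1/k$ is the loop counting parameter, each loop lowers $w$ by two at a fixed order in $k$. This applies to reorderings and counterterms too. Apart from the constant, $D$ thus consists of:
\begin{itemize}
\item tree-level terms with $(p,q)=(4,0),(2,1),(0,2)$, which we take normal ordered and call $D_{\rm tree}$;
\item a one-loop term bilinear in the oscillators and independent of $t$;
\item a one-loop term linear in $t$.
\end{itemize}
The coefficient of the last term would be linear in $F_{ABC}$, with two indices contracted by $\delta_{ab}$ or $\delta_{\ba\bb}$. It vanishes by antisymmetry.

\subsection{The tree-level terms}

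The function $D_{\rm tree}$ is classical, so we can read it off from the equations of motion. Let $\av_\pm$ denote the average over $\s^\pm$, and introduce the generators of rotations of the oscillators,
\be
M_{ab}=\av_+(X^aX'^b)=-i\sum_{n>0}\frac1n\big(\alpha^a_{-n}\alpha^b_n-\alpha^b_{-n}\alpha^a_n\big)\ ,\qquad
\bar M_{\ba\bb}=\av_-(Y^\ba Y'^\bb)\ .
\ee
For $\Omega\in so(V_+)$, the Hamiltonian $M(\Omega)=\frac12M_{ab}\langle\Omega e_a,e_b\rangle$ generates the flow $\delta X=\Omega X$. We define $\bar M(\bar\Omega)$ so that it generates $\delta Y=\bar\Omega Y$. Each $p\in\mathfrak d$ gives rotations $\ad^\pm_p$ of $V_\pm$ through $\ad_p^\pm q=[p,q]_\pm$. We set
\be
\label{LR}
L_A=M(\ad^+_{e_A})=\tfrac12F_{Aab}M_{ab}\ ,\qquad
R_A=\bar M(\ad^-_{e_A})=-\tfrac12F_{A\ba\bb}\bar M_{\ba\bb}\ .
\ee
Like $t_A$, these are the components of vectors in $\mathfrak d$. By \eqref{darboux}, the time average of the zero mode at order $k^{-1/2}$ is
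\be
\label{Q}
\av_+\av_-\,\cJ=Q\ ,\qquad Q=t+L+R\ .
\ee
The canonical transformations above affect this only at higher order.

Now expand the currents in the new canonical variables,
\be
u=X'+u_{(1)}+u_{(2)}+\cdots\ ,\qquad v=Y'+v_{(1)}+v_{(2)}+\cdots\ ,
\ee
where the subscript counts powers of $k^{-1/2}$. Each term is a polynomial in $t$, $\alpha_ne^{-in\s^+}$ and $\bar\alpha_ne^{-in\s^-}$. It is therefore periodic in $\s^+$ and $\s^-$ separately. The full time derivative is the free one plus the flow $\delta$ generated by $D_{\rm tree}$, so in \eqref{eom} we replace $\del_\pm$ by $\del_\pm+\frac12\delta$.

At first order, $\del_-u_{(1)}=[X',Y']_+$ and $\del_+v_{(1)}=[X',Y']_-$. Hence
\be
u_{(1)}=[X',Y]_++\psi(\s^+)\ ,\qquad v_{(1)}=[X,Y']_-+\bar\psi(\s^-)\ .
\ee
According to \eqref{Q}, the averages of $\psi$ and $\bar\psi$ are $Q_+$ and $Q_-$. At second order,
\be
\del_-u_{(2)}+\tfrac12\delta X'=[u_{(1)},Y']_++[X',v_{(1)}]_+\ .
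\ee
We average this over $\s^-$. Then $u_{(2)}$ drops out, and so do $\psi$ and $[X,Y']_-$, because $\av_-Y'=0$. We are left with
\be
\tfrac12\delta X'=\av_-\big(\ad^+_{Y'}\ad^+_Y\big)X'-\ad^+_{Q_-}X'\ .
\ee
An integration by parts gives $\av_-(\ad^+_{Y'}\ad^+_Y)=-\frac12\av_-[\ad^+_Y,\ad^+_{Y'}]$. The equation for $v$ is treated in the same way, by averaging over $\s^+$. Using $Q_+=Q_ce_c$ and $Q_-=-Q_\bc e_\bc$, we find
\be
\label{flow}
\begin{aligned}
\delta X&=\Omega X\ ,&\quad \Omega&=2Q_\bc\,\ad^+_{e_\bc}-\bar M_{\ba\bb}\,[\ad^+_{e_\ba},\ad^+_{e_\bb}]\ ,\\
\delta Y&=\bar\Omega Y\ ,&\quad \bar\Omega&=2Q_c\,\ad^-_{e_c}-M_{ab}\,[\ad^-_{e_a},\ad^-_{e_b}]\ .
\end{aligned}
\ee
Thus all modes of a given chirality rotate with the same matrix. This is what makes the mixing problem tractable.

The first line of \eqref{flow} fixes $D_{\rm tree}$ up to terms without $\alpha$'s. It is the flow generated by $(2t_\bc+L_\bc)L_\bc+K$, where
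\be
\label{K}
\begin{aligned}
K&=2L_\bc R_\bc-\bar M_{\ba\bb}\,M\big([\ad^+_{e_\ba},\ad^+_{e_\bb}]\big)\\
&=2L_\bc R_\bc-F_{a\ba c}F_{b\bb c}\,M_{ab}\bar M_{\ba\bb}\ .
\end{aligned}
\ee
The second line fixes $D_{\rm tree}$ up to terms without $\bar\alpha$'s. It is generated by $(2t_c+R_c)R_c+K'$, where
\be
K'=2L_cR_c-F_{a\ba\bc}F_{b\bb\bc}\,M_{ab}\bar M_{\ba\bb}\ .
\ee
Consistency requires $K=K'$. This is indeed the Jacobi identity
\be
\label{jacobi}
\eta^{CD}F_{abC}F_{\ba\bb D}=\eta^{CD}\big(F_{a\ba C}F_{b\bb D}-F_{a\bb C}F_{b\ba D}\big)
\ee
contracted with $M_{ab}\bar M_{\ba\bb}$. Finally, the term without oscillators is obtained by setting $\cJ=t$ in \eqref{ham}. It equals $\frac12(t_ct_c+t_\bc t_\bc)$.

\subsection{The one-loop term and the result}

The one-loop term commutes with $N$ and $\bar N$. Its chiral part is therefore of the form $\sum_{n>0}\frac1n\gamma^{(n)}_{ab}\alpha^a_{-n}\alpha^b_n$. It does not depend on $\Phi$, so we may determine it from the states $\alpha^a_{-n}|0\rangle$, on which $D_{\rm tree}$ vanishes. These correspond to the operators $\del^{n-1}u_a$, whose two-point functions are derivatives of \eqref{uu}. Hence $\gamma^{(n)}_{ab}=\gamma_{ab}$ for every $n$.

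On one-oscillator states $\langle b|L_\bc|a\rangle=iF_{\bc ab}$, so that $\langle b|L_\bc L_\bc|a\rangle=\gamma_{ab}$ by \eqref{single}. The chiral one-loop term is thus precisely the difference between $L_\bc L_\bc$ and its normal ordered version. The same holds for $R_cR_c$ in the anti-chiral sector. We arrive at
\be
\label{main}
\boxed{\begin{aligned}
D={}&\tfrac12\big(t_ct_c+t_\bc t_\bc\big)+(2t_\bc+L_\bc)L_\bc+(2t_c+R_c)R_c\\
&+2L_\bc R_\bc-F_{a\ba c}F_{b\bb c}\,M_{ab}\bar M_{\ba\bb}\ ,
\end{aligned}}
\ee
where all products are ordinary operator products. This is the anomalous dimension matrix of all the operators \eqref{ops}, exactly in $\l$ and to order $1/k$.

The generators $M$ and $\bar M$ only rotate the indices of the currents. Therefore $D$ preserves the number of currents of each chirality that carry a given number of derivatives. In particular, the composites without derivatives form a closed sector, as was argued in \cite{GPSS}.

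\section{Important examples}

\subsection{Isotropic couplings with equal or different levels}

Take $\mathfrak g_L=\mathfrak g_R=\mathfrak g$ simple, with levels $k_1$ and $k_2$, and $\l_{a\bb}=\l\delta_{ab}$. With $\l_0=\sqrt{k_1/k_2}$ we define
\be
\xi=\frac{\l(1-\l_0\l)}{\sqrt{k_1(1-\l^2)^3}}\ ,\qquad
\bar\xi=\frac{\l(1-\l_0^{-1}\l)}{\sqrt{k_2(1-\l^2)^3}}\ .
\ee
Then
\be
F_{ab\bc}=\xi f_{abc}\ ,\qquad F_{a\bb\bc}=-\bar\xi f_{abc}\ ,\qquad
F_{\ba\bb\bc}=-\big(\xi+(\l+\l^{-1})\bar\xi\,\big)f_{abc}\ .
\ee
Let $S_c=\frac12f_{cab}M_{ab}$ and $\bar S_c=\frac12f_{cab}\bar M_{\ba\bb}$ be the generators of $\mathfrak g$ acting on the chiral and on the anti-chiral currents. By the Jacobi identity, the last term of \eqref{main} is $-2\xi^2S\cdot\bar S$. If $T$ and $\bar T$ are the left and right generators acting on $\Phi$, we obtain
\be
\label{iso}
D=\tfrac12(t^2+\bar t^{\,2})+2\xi\,\bar t\cdot S+2\bar\xi\,t\cdot\bar S
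+\xi^2S^2+\bar\xi^2\bar S^2+2(\l+\l^{-1})\,\xi\bar\xi\,S\cdot\bar S\ .
\ee
In this formula $t$ and $\bar t$ stand for the components $t_c$ and $t_\bc$, namely
\be
t=\frac{T/\sqrt{k_1}+\l\bar T/\sqrt{k_2}}{\sqrt{1-\l^2}}\ ,\qquad
\bar t=\frac{\l T/\sqrt{k_1}+\bar T/\sqrt{k_2}}{\sqrt{1-\l^2}}\ .
\ee
The case $S=\bar S=0$ is that of the affine primaries, studied in \cite{GSS16a,GSS16b}.

For operators made only of currents and their derivatives, \eqref{iso} is diagonalized by group theory. Project the chiral factor on an irreducible representation $R$, the anti-chiral factor on $R'$, and their product on $R''\subset R\otimes R'$. In terms of the quadratic Casimirs, the anomalous dimension is
\be
\label{casimir}
\boxed{\ \gamma=\xi^2c_R+\bar\xi^2c_{R'}+(\l+\l^{-1})\,\xi\bar\xi\,\big(c_{R''}-c_R-c_{R'}\big)\ .\ }
\ee
For equal levels this reads
\be
\label{equal}
\gamma=\frac\l k\,\frac{(1+\l^2)\,c_{R''}-(1-\l+\l^2)(c_R+c_{R'})}{(1-\l)(1+\l)^3}\ .
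\ee
It is invariant under the non-perturbative symmetry $\l\to1/\l$, $k\to-k$, which we did not impose.

For a singlet, $c_{R''}=0$ and $c_R=c_{R'}$. Therefore
\be
\label{singlet}
\gamma=\frac{c_R}{c_G}\,\gamma_{J_+J_-}\ ,\qquad
\gamma_{J_+J_-}=c_G\l\,\frac{3(\l_0+\l_0^{-1})\l(1+\l^2)-2(1+4\l^2+\l^4)}{\sqrt{k_1k_2}\,(1-\l^2)^3}\ .
\ee
The three examples of \cite{GPSS} are the cases in which $R$ is trivial or the adjoint. The former applies to $\cO^{(m,0)}$ and $\cO^{(m,0)}\cO^{(0,n)}$, and the latter to $\cO^{(2,1)}$. This explains the coincidence $\gamma_{\cO^{(2,1)}}=\gamma_{J_+J_-}$ found there. Moreover, \eqref{equal} vanishes identically in $\l$ only if both $R$ and $R'$ are trivial.

As an example with mixing, consider the singlets with two currents of each chirality and no derivatives, for $SU(N)$ with $N\geqslant4$. The symmetric square of the adjoint has four components, with Casimirs $0$, $2N$ and $4(N\pm1)$. The four eigenvalues are
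\be
\gamma/\gamma_{J_+J_-}=0\ ,\quad 1\ ,\quad 2-\frac2N\ ,\quad 2+\frac2N\ .
\ee

\subsection{The anisotropic $SU(2)$ model}

Let $\l={\rm diag}(\l_1,\l_2,\l_3)$ at equal levels and set $\Pi=k\prod_c(1-\l_c^2)$. Then
\be
F_{12\bar3}=-F_{\bar1\bar23}=\frac{\l_3-\l_1\l_2}{\sqrt\Pi}\,f_{123}\ ,\qquad
F_{\bar1\bar2\bar3}=-\frac{1-\l_1\l_2\l_3}{\sqrt\Pi}\,f_{123}\ ,
\ee
together with the cyclic permutations. On current composites \eqref{main} becomes
\be
\label{xyz}
\begin{aligned}
D=\frac1\Pi\sum_{\rm cyclic}\Big[&(\l_3-\l_1\l_2)^2\big(S_3^2+\bar S_3^2\big)\\
&+2\big(\l_3(1+\l_1^2)(1+\l_2^2)-2\l_1\l_2(1+\l_3^2)\big)S_3\bar S_3\Big]\ .
\end{aligned}
\ee
This describes two coupled asymmetric tops. Neither \eqref{xyz} nor the full operator \eqref{iso} is diagonalized by Casimirs in general. We show next that both are integrable.

\section{Integrable $\l$-deformations and Gaudin spin chains}

In this section we evaluate \eqref{main} for the couplings that come from a twist function. We then show that the integrable models mentioned in the introduction are of this type.

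\subsection{Couplings from a twist function}

Take $n$ copies of a simple algebra $\mathfrak g$ with levels $k_l$, counted as negative for the anti-chiral copies. Undoing the rescaling of the generators, $\mathfrak d$ is $\mathfrak g^{\oplus n}$ with its usual bracket, and the invariant form is $k_l$ times the dot product on the $l$-th copy. We denote by $T_l$ the generators of that copy acting on $\Phi$.

The twist function $\varphi(z)$ has simple real poles $z_l$ with residues $k_l$, and $n$ simple real zeros $\zeta_i$. We also need a Lie algebra ${\cal A}$ of meromorphic $\mathfrak g$-valued functions. We treat two cases together.
\begin{itemize}
\item {\it Rational case.} Here $\varphi=\sum_lk_l/(z-z_l)-\ell$ with $\ell\ne0$, and ${\cal A}$ consists of the rational functions that vanish at infinity. We put $r(z)=1/z$.
\item {\it Elliptic case}, for $\mathfrak g=su(2)$ and a rectangular lattice. Here $\varphi$ is elliptic and real on the real axis. We put $r={\rm diag}(r_1,r_2,r_3)$ with $r_c=\sqrt{\wp(z)-\wp_c}=1/z+\cdots$, where the $\wp_c$ are the values of $\wp$ at the half-periods. The algebra ${\cal A}$ consists of the functions whose $c$-th component is $r_c$ times an elliptic function. It closes because $r_1r_2r_3=-\wp'/2$.
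\end{itemize}
In both cases, for $p,q\in{\cal A}$, the residues of each of the functions
\be
\label{sumrule}
p\cdot q\ ,\qquad \varphi\,p\cdot q\ ,\qquad p\cdot q/\varphi
\ee
add up to zero, in the finite plane or in a period cell.

Consider the functions $p(z)=\sum_ir(z-\zeta_i)\,p_i$ with $p_i\in\mathfrak g$, and map each of them to $(p(z_1),\dots,p(z_n))\in\mathfrak d$. Moving the residues from the poles of $\varphi$ to its zeros, we find
\be
\label{resF}
\langle p,q\rangle=-\sum_i\varphi'(\zeta_i)\,p_i\cdot q_i\ ,\qquad
\langle[p,q],h\rangle=-\sum_i\res_{\zeta_i}\,\varphi\,[p,q]\cdot h\ .
\ee
The first formula shows that the map is injective, and hence bijective. Let $I_+$ label the zeros with $\varphi'<0$ and $I_-$ those with $\varphi'>0$. The functions with poles only in $I_\pm$ form subspaces $V_\pm$ as in \eqref{split}, and so define a coupling matrix $\l$. This is the known construction of integrable ${\cal E}$-models \cite{LV}, with the elliptic function space used in \cite{LW}. In the rational case it gives the coupled $\l$-models of \cite{BL}.

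\subsection{The spin chain}

The oscillators now come in $n$ species, one for each zero. Let $S_i$ be the generator of $\mathfrak g$ acting on species $i$, and define
\be
\cS=T+S_++S_-\ ,\qquad T(z)=\sum_lr(z-z_l)\,T_l\ ,\quad S_\pm(z)=\sum_{i\in I_\pm}r(z-\zeta_i)\,S_i\ .
\ee
We write $\Res_\pm$ for the sum of the residues at the zeros in $I_\pm$.

For $p,q\in V_+$ and $h\in V_-$, the second formula in \eqref{resF} reduces to
\be
\langle[h,p],q\rangle=-\sum_{i\in I_+}\varphi'(\zeta_i)\,[h(\zeta_i),p_i]\cdot q_i\ .
\ee
Thus $\ad^+_h$ acts on species $i$ as the commutator with $h(\zeta_i)$. Using \eqref{sumrule},
\be
\label{Lh}
\begin{aligned}
\langle L,h\rangle&=\sum_{i\in I_+}S_i\cdot h(\zeta_i)=-\sum_{j\in I_-}S_+(\zeta_j)\cdot h_j\ ,\\
\langle t,h\rangle&=\sum_lT_l\cdot h(z_l)=-\sum_{j\in I_-}T(\zeta_j)\cdot h_j\ .
\end{aligned}
\ee
Eq.~\eqref{main} has the same form in all orthonormal bases of $V_\pm$. We choose each $e_\bc$ to have a single pole $\zeta_j$, with residue a unit vector divided by $\sqrt{\varphi'(\zeta_j)}$, and similarly for $V_+$. Then \eqref{Lh} and its analog for $R$ give
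\be
\label{pieces}
\begin{aligned}
t_\bc t_\bc&=\Res_-\frac{T^2}\varphi\ ,&\quad (2t_\bc+L_\bc)L_\bc&=\Res_-\frac{(2T+S_+)\cdot S_+}\varphi\ ,\\
t_ct_c&=-\Res_+\frac{T^2}\varphi\ ,&\quad (2t_c+R_c)R_c&=-\Res_+\frac{(2T+S_-)\cdot S_-}\varphi\ .
\end{aligned}
\ee

It remains to evaluate $K$. We write \eqref{K} as $K=\bar M_{\ba\bb}\,\kappa(e_\ba,e_\bb)$, where
\be
\kappa(p,q)=\langle[p,q],L_-\rangle-M\big([\ad^+_p,\ad^+_q]\big)\ ,\qquad p,q\in V_-\ .
\ee
By \eqref{resF} the first term is $-\Res_-\,\varphi\,[p,q]\cdot L_-$. The second is
\be
-\sum_{i\in I_+}S_i\cdot[p,q](\zeta_i)=\Res_-\,[p,q]\cdot S_+\ .
\ee
Hence
\be
\kappa(p,q)=\Res_-\,\varphi\,[p,q]\cdot W\ ,\qquad W=\frac{S_+}\varphi-L_-\ .
\ee
Comparing \eqref{Lh} with \eqref{resF}, we see that the function $L_-\in V_-$ has residue $S_+(\zeta_j)/\varphi'(\zeta_j)$ at $\zeta_j$. So $W$ is regular at these points, and only the double poles of $[p,q]$ contribute:
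\be
\kappa(p,q)=\sum_{j\in I_-}\varphi'(\zeta_j)\,[p_j,q_j]\cdot W(\zeta_j)\ .
\ee
In particular, all terms that would change the species of an oscillator have cancelled. It follows that
\be
\label{Kres}
K=2\sum_{j\in I_-}S_j\cdot W(\zeta_j)=2\,\Res_-\,S_-\cdot W=2\,\Res_-\frac{S_+\cdot S_-}\varphi\ .
\ee
In the last step we used that $S_-\cdot L_-$ has poles only in $I_-$, so that its residues there add up to zero.

Except for $T^2/\varphi$, none of the functions whose residues appear in \eqref{pieces} and on the right of \eqref{Kres} has a pole at the $z_l$. For these functions $\Res_-=-\Res_+=\frac12(\Res_--\Res_+)$. Adding all contributions, we obtain
\be
\label{gaudin}
\boxed{\ D=\frac12\Big(\sum_{j\in I_-}\res_{\zeta_j}-\sum_{i\in I_+}\res_{\zeta_i}\Big)\frac{\cS(z)\cdot\cS(z)}{\varphi(z)}\ .\ }
\ee

Now $\cS(z)$ is the Lax operator of a Gaudin spin chain with $2n$ sites. The poles of $\varphi$ carry the representations of the primary field. The zeros carry the products of adjoint representations formed by the currents. For arbitrary representations one has $[\cS(z)^2,\cS(z')^2]=0$, both in the rational case \cite{Gaudin,FFR} and in the elliptic one \cite{ST}. Therefore $D$ belongs to the commuting family of Gaudin Hamiltonians. The length of the chain is fixed by the model, and longer operators correspond to larger representations at its sites.

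In the rational case the Bethe ansatz takes the following form \cite{FFR}. Let $x_1,\dots,x_{2n}$ be the sites, and choose at each site an irreducible component of highest weight $\Lambda_p$. Let the numbers $w_s$, each attached to a simple root ${\sf a}_s$, solve
\be
\sum_p\frac{({\sf a}_s,\Lambda_p)}{w_s-x_p}=\sum_{s'\ne s}\frac{({\sf a}_s,{\sf a}_{s'})}{w_s-w_{s'}}\ .
\ee
On the corresponding Bethe vector, $\cS(z)^2$ takes the value
\be
\big(\Lambda(z),\Lambda(z)\big)-2\big(\rho,\Lambda'(z)\big)\ ,\qquad
\Lambda(z)=\sum_p\frac{\Lambda_p}{z-x_p}-\sum_s\frac{{\sf a}_s}{z-w_s}\ ,
\ee
where $\rho$ is the Weyl vector. Substituting this in \eqref{gaudin} gives the anomalous dimension.

\subsection{Models of the self- and mutual-type}

Let $n-1$ chiral currents couple isotropically to one anti-chiral current, with couplings $\l_l$ obeying $\sum_l\l_l^2<1$. For $n=2$ this is the model of section 4.1. For $n=3$ it is the model of \cite{GS18a} considered in section 5 of \cite{GPSS}. The integrable family of \cite{GS18b} consists of two commuting blocks of this kind, with the chiralities exchanged in one of them.

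The space $V_-$ consists of the vectors $(c_1y,\dots,c_ny)$ with $y\in\mathfrak g$, where $c_l=\l_l/\sqrt{k_l}$ for $l<n$ and $c_n=1/\sqrt{|k_n|}$. We choose
\be
z_l=\frac1{c_l}\ ,\qquad \ell=-\sum_lk_lc_l\ .
\ee
For generic couplings the $z_l$ are finite and distinct, and $\ell\ne0$. Then $\varphi(0)=0$ and $\varphi'(0)=1-\sum_l\l_l^2>0$, and the functions $y/z$ reproduce $V_-$.

For any other zero $\zeta$, the vector with entries $y/(z_l-\zeta)$ is orthogonal to $V_-$. It thus lies in the complexification of $V_+$ and has positive norm. This norm would vanish if $\zeta$ were not real, since ${\rm Im}\,\varphi(\zeta)=0$. It would also vanish at a real multiple zero, since there $\varphi'(\zeta)=0$. Hence the other $n-1$ zeros are real and simple, they span $V_+$, and \eqref{gaudin} applies. Non-generic couplings follow as limits, because \eqref{main} is continuous in $\l$. In particular, \eqref{iso} is a Hamiltonian of a four-site chain.

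\subsection{The elliptic chain of the anisotropic $SU(2)$ model}

Take $n=2$ and
\be
\varphi(z)=C\,\frac{\wp(z)-\wp(\zeta)}{\wp(z)-\wp(z_1)}\ ,
\ee
with $C$ chosen so that the residues at $\pm z_1$ are $\pm k$. Evaluating at $\pm z_1$ the functions with a pole at $\zeta$, we get a diagonal coupling matrix with entries
\be
\l_c=\frac{r_c(\zeta+z_1)}{r_c(\zeta-z_1)}\ .
\ee
Any three distinct couplings in $(0,1)$ arise in this way. To see this, set $\wp_c=s-1/(1-\l_c^2)$, with $s$ fixed by $\sum_c\wp_c=0$. Then solve $\wp(\zeta-z_1)=s$ and $\wp(\zeta+z_1)=s-1$. Both values exceed all the $\wp_c$, so there are solutions between zero and the real half-period. The other signs of the $\l_c$ are reached by reflecting $\zeta+z_1$ and by rotating one of the two currents by $\pi$. Coincident or vanishing couplings are limits.

Thus the dilatation operator of the model of \cite{SSsu2} is a four-site elliptic Gaudin Hamiltonian. Eq.~\eqref{xyz} is the case in which two of the sites carry the trivial representation.

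\section{Verification by independent methods}

In this section we compare \eqref{main} with information that did not enter its derivation.

\subsection{Conformal perturbation theory}

To first order in $\l$ the last term of \eqref{main} drops out, and the remaining ones combine into
\be
D=D\big|_{\l=0}+2\l_{a\ba}\,J_0^a\bar J_0^\ba+\cO(\l^2)\ ,
\ee
where $J_0$ and $\bar J_0$ are the full zero modes of the CFT currents. This is the standard first-order result, used for instance in \cite{Ryu}. At the next order, \eqref{equal} gives zero for $\cO^{(m,0)}$ and $-\frac{2c_G}k(\l-3\l^2)$ for $\cO^{(2,1)}$. Both agree with the explicit two-loop integrals of \cite{GPSS}.

\subsection{Current bilinears for a general coupling matrix}

For the operators $u_av_\ba$ one may use the geometry of the space of couplings \cite{Kutasov,SSS18b}, which gives the matrix $\nabla\beta+(\nabla\beta)^T$. In appendix B we show that, for every $\l$,
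\be
\label{bilinear}
D_{a\ba,b\bb}=\big(\nabla\beta+(\nabla\beta)^T\big)_{a\ba,b\bb}+F_{a\ba c}F_{b\bb c}+F_{a\ba\bc}F_{b\bb\bc}\ .
\ee
The two matrices therefore agree on all bilinears orthogonal to the operators $F_{a\ba C}u_av_\ba$. By \eqref{eom} the latter are the total derivatives $\bar\del u$ and $\del v$. They drop out of the action, and along these directions the $\beta$-function is ambiguous.

The extra terms in \eqref{bilinear} can be tested directly in the isotropic model, where $\bar\del u_a\propto f_{abc}u_bv_\bc$. The Callan--Symanzik equation shows that the two-point function of $\bar\del u$ carries the logarithms of that of $u$, times one factor of the running anomalous dimension $c_G\xi^2$. Hence
\be
\gamma_{\bar\del u}=c_G\xi^2+\beta\,\del_\l\ln\xi^2\ .
\ee
The known $\beta$-function is $\beta=d\l/d\ln\mu^2=-\frac12c_G(1-\l^2)\xi\bar\xi$, and one finds $(1-\l^2)\del_\l\xi=(\l+\l^{-1})\xi-\bar\xi$. This gives
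\be
\gamma_{\bar\del u}=c_G\big(\xi^2+\bar\xi^2-(\l+\l^{-1})\xi\bar\xi\,\big)\ ,
\ee
which is \eqref{casimir} with all three representations equal to the adjoint.

\subsection{Conformal points at finite coupling}

For $k_1<k_2$ the isotropic model has an infrared fixed point at $\l=\l_0$. There $\bar\xi=0$ and $\xi^2=1/(k_2-k_1)$, and \eqref{iso} reduces to
\be
D=\bigg[\frac{T^2}{2k_1}+\frac{(T+\bar T+S)^2}{2(k_2-k_1)}-\frac{\bar T^2}{2k_2}\bigg]+\frac{(T+\bar T+S)^2}{2(k_2-k_1)}\ .
\ee
At large levels and up to integers, the bracket is a conformal weight of the coset $G_{k_1}\times G_{k_2-k_1}/G_{k_2}$, and the last term is a weight of $G_{k_2-k_1}$. For every operator this matches the infrared CFT proposed in \cite{LeClair,GSS16b}.

Finally, for $\l_1=\l_2=0$ the $SU(2)$ deformation is exactly marginal. It acts on the spectrum by boosting the charges $q=S_3/\sqrt k$ and $\bar q=\bar S_3/\sqrt k$, which shifts the dimensions by
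\be
\frac{(q+\l_3\bar q)^2+(\bar q+\l_3q)^2}{2(1-\l_3^2)}-\frac{q^2+\bar q^2}2
=\frac{\l_3^2(q^2+\bar q^2)+2\l_3\,q\bar q}{1-\l_3^2}\ .
\ee
This agrees with \eqref{xyz}.

\section{Discussion and future directions}

We have obtained the complete dilatation operator of the $\l$-deformed models on group spaces at order $1/k$, for any coupling matrix. Two facts made this possible. At this order the only loop contribution is the anomalous dimension of a single current. In addition, the remaining classical interaction rotates all modes of a given chirality together. For the integrable models of section 5 the result is a Gaudin Hamiltonian, which confirms for them the expectation of \cite{GPSS}.

We have not gone beyond order $1/k$. At order $1/k^2$ power counting allows three-body terms, and the answer depends on the scheme. The two-loop results of \cite{GSSS} would be a first constraint on it. We have also not treated deformed coset CFTs, or twist functions with higher poles such as those of \cite{DLMV}. Lastly, a Bethe ansatz for affine Gaudin models at finite level was conjectured in \cite{FF}. Eq.~\eqref{gaudin} is derived without that conjecture, and can be used to test its application to $\l$-deformations at large level.

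\appendix

\section{The currents in terms of oscillators}

Here we justify \eqref{darboux}. We need it only classically, so commutators stand for Poisson brackets. Let $a_n$ be the Fourier modes of $\del_\s Z$, so that $a_0=0$ and $Z_n=ia_n/n$. Writing $a_n(p)=\langle p,a_n\rangle$, we have $[a_m(p),a_n(q)]=m\langle p,q\rangle\delta_{m+n,0}$. For $m\ne0$ it follows that
\be
\label{A1}
\big[a_m(p),\langle q,[Z,\del_\s Z]_n\rangle\big]=i\Big(1+\frac m{m+n}\Big)\,a_{m+n}([p,q])\ ,
\ee
where the right side is understood to be zero if $m+n=0$.

For $m,n\ne0$, the bracket of two currents contains \eqref{A1} and the analogous term with the two currents exchanged. Their sum is $3i\,a_{m+n}([p,q])$, which fixes the coefficient $1/3$. When $m+n=0$, the term $F\cJ_0$ in \eqref{KM} is already of order $1/k$. For $n=0$, \eqref{A1} equals $2i\,a_m([p,q])$, which fixes the coefficient $1/2$. With this value $\cJ_0$ generates the global action of $\mathfrak d$ on $a_n$ and $t$ exactly. All brackets involving $\cJ_0$ then hold, provided that the higher terms are covariant.

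At order $1/k$, consider the mismatch in the brackets of the non-zero modes, and lower its indices with the constant symplectic form. This gives a polynomial two-form in the $a_n$, in which $t$ enters as a parameter. The Jacobi identity says that this form is closed. Contracting its homogeneous parts with the Euler vector field gives a primitive, which is invariant under translations and under $\mathfrak d$. The primitive supplies the required correction to $\cJ_n$, as in the usual proof of the formal Darboux theorem.

\section{The covariant derivative of the $\beta$-function}

Here we prove \eqref{bilinear}. The Zamolodchikov metric is proportional to ${\rm Tr}(\tilde g^{-1}d\l\,g^{-1}d\l^T)$ \cite{SSS18b}. It is the invariant metric on the symmetric space of the splittings \eqref{split}. An orthonormal frame is $h=\tilde g^{-1/2}d\l\,g^{-1/2}$, and parallel transport of the basis is given by
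\be
\label{transport}
\delta e_a=h_{a\ba}\,e_\ba\ ,\qquad \delta e_\ba=h_{a\ba}\,e_a\ .
\ee
In this frame the $\beta$-function of \cite{SS14,SSS18a} is $\beta_{a\ba}=\frac12F_{ac\bd}F_{\ba c\bd}$.

Define the following matrices, with row index $(a\ba)$ and column index $(b\bb)$:
\be
{\sf s}_+=F_{a\ba c}F_{b\bb c}\ ,\qquad {\sf t}_+=F_{abc}F_{\ba\bb c}\ ,\qquad {\sf u}_+=F_{a\bb c}F_{b\ba c}\ .
\ee
Let ${\sf s}_-$, ${\sf t}_-$ and ${\sf u}_-$ be the same expressions with $c$ replaced by $\bc$. Varying the six indices in $\beta_{a\ba}$ according to \eqref{transport}, we find the symmetric matrix
\be
\label{B1}
2\nabla\beta=\gamma\otimes1+1\otimes\bar\gamma+{\sf t}_++{\sf t}_--{\sf u}_+-{\sf u}_-\ .
\ee
On the other hand, evaluate \eqref{main} on the states $\alpha^a_{-1}\bar\alpha^\ba_{-1}|0\rangle$, using $M_{ab}|c\rangle=i(\delta_{ac}|b\rangle-\delta_{bc}|a\rangle)$. The result is
\be
\label{B2}
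D=\gamma\otimes1+1\otimes\bar\gamma+2{\sf t}_-+2{\sf s}_+-2{\sf u}_+\ .
\ee
The Jacobi identity \eqref{jacobi} reads ${\sf t}_+-{\sf t}_-={\sf s}_+-{\sf s}_--{\sf u}_++{\sf u}_-$. Subtracting \eqref{B1} from \eqref{B2} then leaves ${\sf s}_++{\sf s}_-$, which is \eqref{bilinear}.

\end{document}
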